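# Intermediate models of residually constructible extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freni and Matthews determined when *all* intermediate models of a residually constructible extension of $T$-convex valued fields are residually constructible. We determine *which* intermediate models are, with no hypothesis on the value group or the dimension. We then count the isomorphism types of intermediate models with full residue field. The number is $1$ or infinite, and if it is not $1$ it is at least $2^\lambda$ in every regular dimension $\lambda\ge\aleph_3$. A single real closed base field shows that these bounds are sharp. For that field, the number in dimension $\aleph_2$ is independent of ZFC, relative to large cardinals.

## 1. Introduction

Let $T$ be a complete o-minimal $L$-theory expanding RCF, with $L$ of any size. Let $E\preceq U$ be models of $T$ with proper $T$-convex valuation rings $O_E=O_U\cap E$. We write $v$ for the valuation, $\bar A$ for the residue field of $A$, $A\langle X\rangle$ for $\operatorname{dcl}(A\cup X)$, and $\dim$ for dcl-dimension. Types, embeddings and saturation refer to $L$.

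A subset $X$ of the valuation ring is *res-independent* over $A$ if $(\bar x)_{x\in X}$ is dcl-independent over $\bar A$. We then call $A\langle X\rangle$ *res-constructible* over $A$, with *res-basis* $X$.

**Throughout, $U$ is res-constructible over $E$, with res-basis $R$ of cardinality $\lambda$.** Let $I(U/E)$ be the number of $E$-isomorphism types of models $F$ with $E\preceq F\preceq U$ and $\bar F=\bar U$. When $U$ is a pseudo-completion of $E$ with respect to $O_E$, these are the models in Tressl's Problem 5.12 [Tr].

### Previous results

To my knowledge, the best previous result is the following. An ordered set is *short* if it has no uncountable well-ordered subset.

**Theorem** (Freni–Matthews [FM, main theorem]). *The following are equivalent:*

1. *$\lambda\le\aleph_0$, or $v(U)$ is short;*
2. *every intermediate model is res-constructible over $E$;*
3. *every intermediate model with residue field $\bar U$ is res-constructible over $E$.*

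Condition 3 amounts to $I(U/E)=1$. When condition 1 fails, [FM] constructs one counterexample, so $I(U/E)\ge2$. That paper also proves that intermediate models of countable dimension are res-constructible. Its combinatorial characterisation of res-constructibility [FM, §5] assumes a short value group.

### New results

A type is *countably generated* if it is implied by countably many of its formulas. For $x\notin A$, the type $\operatorname{tp}(x/A)$ is countably generated exactly when $A^{<x}$ has a countable cofinal subset and $A^{>x}$ has a countable coinitial subset. Call $B$ *cut-constructible* over $A$ if $B=A\langle w_i:i<\theta\rangle$, where each $\operatorname{tp}(w_i/A\langle w_j:j<i\rangle)$ is countably generated.

**Theorem A.** *Let $E\preceq F\preceq U$. Let $Q\subseteq O_U$ lift a dcl-basis of $\bar U$ over $\bar F$, and put $F^+=F\langle Q\rangle$. The following are equivalent:*

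- (a) *$F$ is res-constructible over $E$;*
- (b) *$F^+\cong U$ over $E$;*
- (c) *$U$ is cut-constructible over $F^+$;*
- (d) *$U$ embeds elementarily over $F^+$ into every $\aleph_1$-saturated elementary extension of $F^+$.*

*These conditions imply the next one, and are equivalent to it if $\dim(U/F^+)\le\aleph_1$:*

- (e) *every finite tuple of $U$ has countably generated type over $F^+$.*

If $v(U)$ is short, (c) holds automatically (Remark 4.1). This recovers the main implication of [FM].

For regular $\kappa\ge\aleph_2$, let $(\mathrm A_\kappa)$ say that the approachability ideal of $\kappa$ contains a stationary set of ordinals of cofinality $\omega_1$. Explicitly:

> $(\mathrm A_\kappa)$ There are a sequence $(e_\alpha)_{\alpha<\kappa}$ and a stationary $S^*\subseteq\kappa$ such that each $\delta\in S^*$ has a cofinal subset $\eta_\delta$ of order type $\omega_1$ whose proper initial segments all lie in $\{e_\alpha:\alpha<\delta\}$.

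Shelah [Sh, §1] proved $(\mathrm A_\kappa)$ in ZFC for every regular $\kappa\ge\aleph_3$. Under CH, enumerating all countable subsets of $\omega_2$ gives $(\mathrm A_{\aleph_2})$.

**Theorem B.** *Suppose that $\lambda\ge\aleph_1$ and $v(U)$ is not short.*

1. *$I(U/E)$ is infinite.*
2. *$I(U/E)\ge2^\kappa$ for every regular $\kappa\le\lambda$ satisfying $(\mathrm A_\kappa)$, in particular for every regular $\kappa$ with $\aleph_3\le\kappa\le\lambda$. If such a $\kappa$ exists, some $F$ with $\bar F=\bar U$ satisfies (e) but not (a).*

A *weak Kurepa tree* is a tree of height $\omega_1$ and size $\aleph_1$ with more than $\aleph_1$ cofinal branches.

**Theorem C.** *For $T=\mathrm{RCF}$ there is a valued field $E$ such that every res-constructible extension $U$ of dimension $\lambda$ satisfies*
$$
I(U/E)=\begin{cases}
\aleph_0&\text{if }\lambda=\aleph_1,\\
2^{\aleph_2}&\text{if }\lambda=\aleph_2\text{ and }(\mathrm A_{\aleph_2})\text{ holds},\\
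\aleph_0&\text{if }\lambda=\aleph_2,\ (\mathrm A_{\aleph_2})\text{ fails and there is no weak Kurepa tree},\\
2^\lambda&\text{if }\lambda\ge\aleph_3\text{ is regular}.
\end{cases}
$$

The set-theoretic hypothesis of the third line is consistent relative to a supercompact cardinal with an inaccessible above it. Indeed, Mohammadpour and Veličković [MV] force the failure of $(\mathrm A_{\aleph_2})$ together with the guessing model principle, and that principle excludes weak Kurepa trees [CK, Theorem 2.8]. So, granted the consistency of these cardinals, the threshold $\aleph_3$ in Theorem B is optimal in ZFC.

The upper bounds in Theorem C use a classification that holds for every $T$.

**Theorem D.** *Two intermediate models $F,F'$ that are dense in $U$ are conjugate under $\operatorname{Aut}(U/E)$ if and only if $\dim(U/F)=\dim(U/F')$.*

For singular $\lambda$, I do not know whether the bound in Theorem B can be raised to $2^\lambda$.

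**Sources of ideas.** Lemma 2.3, Lemma 2.4(b), Remark 4.1 and Lemma 5.1 adapt results and arguments of [FM]. Theorem A is inspired by Hill's work on isotype subgroups of totally projective groups [Hi], and Theorem D by Warfield's classification of $S$-groups [Wa]. Coding stationary sets by ladder systems is a method of Eklof and Shelah; see [EM].

## 2. Preliminaries

We use the following results of van den Dries and Lewenberg [DL, §2, 3.6, 3.7, 5.3].

- **(V1)** Residue fields of $T$-convex rings are canonically models of $T$. Elementary embeddings respecting the valuation rings induce elementary embeddings of residue fields.
- **(V2)** $\dim(\overline{A\langle x\rangle}/\bar A)\le1$.
- **(V3)** The $T$-convex rings of $A\langle x\rangle$ lying over $O_A$ are the convex hull $O^-$ of $O_A$ and the ring $O^+=\{y:|y|<a\text{ for all }a\in A\text{ with }a>O_A\}$. These may coincide.

By (V2), a res-independent set $X$ over $A$ is dcl-independent over $A$, and $\overline{A\langle X\rangle}=\bar A\langle\bar X\rangle$. Hence $X\setminus Y$ is res-independent over $A\langle Y\rangle$ for $Y\subseteq X$. Also, the union of a continuous chain of res-constructible steps is res-constructible. We call $x$ *residual* over $A$ if $\{x\}$ is res-independent over $A$.

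Since $T$-convexity is a one-variable condition, the formula for $O^+$ defines a $T$-convex ring in every elementary extension of $A$.

**Lemma 2.1.** *If $B$ is res-constructible over $A$, then $O_B=O^+$.*

*Proof.* The conclusion says that $A^{>O_A}$ is coinitial in $B^{>O_B}$. This passes through continuous chains, so assume $B=A\langle x\rangle$ with $x$ residual.

Suppose $O_B=O^-\ne O^+$. By (V2), the residue field of $O^+$ is $\bar A\langle z\rangle$ for some $z>\bar A$. The $O^+$-residue of $x$ is $g(z)$ for an $\bar A$-definable function $g$ that is bounded near $+\infty$. Choose $a\in O_A$ with $\bar a=\lim_{s\to+\infty}g(s)$. Then $|x-a|$ is smaller than every positive unit of $O_A$, so $x-a$ lies in the maximal ideal of $O^-$. This contradicts residuality. ∎

We can therefore work in a monster model $\mathfrak C\succ U$ of $T$, valued by the ring $O=O^+$ defined from $E$. Its maximal ideal $\mathfrak o$ satisfies
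$$x\in\mathfrak o\iff |x|<\varepsilon\ \text{ for some }\varepsilon\in\mathfrak o\cap E.\tag{1}$$
In particular, **every elementary map over $E$ preserves $O$ and $\mathfrak o$.** From now on, a *model* is a small elementary submodel of $\mathfrak C$ containing $E$, and $BC$ denotes $\operatorname{dcl}(B\cup C)$. An $E$-isomorphism $\sigma$ between models *fixes residues* if $\overline{\sigma a}=\bar a$ for all $a\in O$ in its domain.

**Lemma 2.2.** *Let $\sigma:A\to A'$ fix residues, let $X$ be res-independent over $A$, and choose $x'\in x+\mathfrak o$ for each $x\in X$. Then $\sigma$ extends to an isomorphism $A\langle X\rangle\to A'\langle x':x\in X\rangle$ that sends $x$ to $x'$ and fixes residues.*

*Proof.* By induction assume $X=\{x\}$. The cuts of $x$ and $x'$ correspond under $\sigma$, since both are determined by the cut of $\bar x$ in $\bar A=\bar A'$. So $\sigma$ extends. The induced map on $\bar A\langle\bar x\rangle$ fixes $\bar A$ and $\bar x$, and hence is the identity. ∎

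For a finite tuple $b$, define the *defect*
$$\operatorname{df}(b/A)=\dim(A\langle b\rangle/A)-\dim(\overline{A\langle b\rangle}/\bar A).$$
It is nonnegative by (V2), depends only on $\operatorname{tp}(b/A)$, and is additive:
$$\operatorname{df}(bc/A)=\operatorname{df}(b/A)+\operatorname{df}(c/A\langle b\rangle).$$
For models $A\subseteq B$, write $A\le B$ if every finite tuple of $B$ has defect $0$ over $A$.

**Lemma 2.3.**

- (a) *If $B$ is res-constructible over $A$, then $A\le B$.*
- (b) *If $A\le B$, then $A\langle b\rangle\le B$ for every finite tuple $b$ of $B$.*
- (c) *If $A\le B$ and $y\in B\setminus A$, then $A\langle y\rangle=A\langle r\rangle$ for some $r$ residual over $A$. Moreover $y=f(r)$, where $f$ is $A$-definable, and is continuous and strictly monotone on an $A$-definable interval containing $r+\mathfrak o$.*
- (d) *If $A\le B$ and $\dim(B/A)\le\aleph_0$, then $B$ is res-constructible over $A$.*

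*Proof.* Parts (a) and (b) follow from additivity and nonnegativity of the defect. Part (c) follows from exchange and the monotonicity theorem. For (d), apply (b) and (c) along an enumeration of a basis of length at most $\omega$. ∎

For models $B,C\supseteq A$, write $B\perp_AC$ if $\operatorname{tp}(B/A)\vdash\operatorname{tp}(B/C)$. This relation is symmetric. By compactness, and because $A$ is a model, it implies:
$$\text{an $L(B)$-formula satisfied by a tuple of $C$ is satisfied by a tuple of $A$.}\tag{2}$$

**Lemma 2.4.** *Let $B,C\supseteq A$ be models.*

- (a) *If $A\le B$ and $\bar C=\bar A$, then $B\perp_AC$.*
- (b) *If $B\perp_AC$, $\overline{BC}=\bar B$ and $C\le BC$, then $A\le B$.*

*Proof.* (a) We may assume that $B$ has a finite res-basis $r_1,\dots,r_n$ over $A$. For each $k$, the models $A_k=A\langle r_{<k}\rangle$ and $C_k=C\langle r_{<k}\rangle$ have the same residue field. Every realisation of $\operatorname{tp}(r_k/A_k)$ is residual over $A_k$, so $C_k$ omits this cut. Hence $\operatorname{tp}(r_k/A_k)\vdash\operatorname{tp}(r_k/C_k)$ for every $k$.

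(b) Let $A\subseteq B'\subseteq B$ be a model. Each element of $B'C$ has the form $f(c)$, with $f$ definable over $B'$ and $c$ a tuple of $C$.

If $f(c)=b\in B$, then (2) gives a tuple $a$ of $A$ with $f(a)=b$. Thus $B'C\cap B=B'$.

If $f(c)\in O$, then (1) and $\overline{BC}=\bar B$ give $b\in B$ and $\varepsilon\in\mathfrak o\cap E$ with $|f(c)-b|<\varepsilon$. By (2), $|f(a)-b|<\varepsilon$ for a tuple $a$ of $A$. Thus $\overline{B'C}=\bar B'$.

Apply both equalities to the models $B'=A\langle b_1,\dots,b_k\rangle$, $0\le k\le n$, where $b=(b_1,\dots,b_n)$ is a tuple of $B$. They give $\operatorname{df}(b/A)=\operatorname{df}(b/C)=0$. ∎

**Lemma 2.5.** *Let $A$ have a res-basis $B$ over $E$, and let $x$ be a finite tuple with $\overline{A\langle x\rangle}=\bar A$.*

- (a) *For some countable $B_0\subseteq B$, the model $A_0=E\langle B_0\rangle$ satisfies $\overline{A_0\langle x\rangle}=\bar A_0$ and $\operatorname{tp}(x/A_0)\vdash\operatorname{tp}(x/A)$.*
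- (b) *If $A\langle x\rangle\subseteq U$, then $\operatorname{tp}(x/A)$ is countably generated.*

*Proof.* (a) For each countable $X\subseteq B$, (V2) gives a countable $X'$ with $X\subseteq X'\subseteq B$ and $\overline{E\langle X,x\rangle}\subseteq\overline{E\langle X'\rangle}$. Iterate this $\omega$ times to obtain $B_0$, and apply Lemma 2.4(a).

(b) It suffices to show that each coordinate $y=x_k$ has countably generated type over $C=A_0\langle x_{<k}\rangle$. Assume $y\notin C$. Write $C$ as an increasing union of models $C_n$, $n<\omega$, finitely generated over $E$.

Since $C_n\le U$, we can write $y=f(r)$ as in Lemma 2.3(c) over $C_n$. As $\bar r\in\bar C$, there are $c\in C$ and $\varepsilon\in\mathfrak o\cap E$ with $|r-c|<\varepsilon$. Both $c\pm\varepsilon$ realise $\operatorname{tp}(r/C_n)$. So $f(c\pm\varepsilon)$ are elements of $C$ that realise $\operatorname{tp}(y/C_n)$ and lie on opposite sides of $y$. The resulting countably many intervals determine the cut of $y$ in $C$. ∎

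We will use one more elementary fact. Suppose each element of a set $\Xi$ is assigned a countable subset of $\Xi$. Then $\Xi$ is the union of a continuous chain of subsets closed under the assignment, starting with $\emptyset$ and having countable successive differences. We call such a chain a *filtration*.

## 3. Dense submodels

The nontrivial direction of Theorem D is the case $U'=U$ of the following proposition.

**Proposition 3.1.** *Let $U'$ also be res-constructible over $E$, with $\bar U'=\bar U$. Let $F\subseteq U$ and $F'\subseteq U'$ be dense submodels with $\dim(U/F)=\dim(U'/F')$. Then some isomorphism $U\to U'$ fixing residues maps $F$ onto $F'$.*

*Proof.* Choose bases $(z_j)_{j\in J}$ of $U/F$ and $(z'_j)_{j\in J}$ of $U'/F'$. Add an index $*$ with $z_*=z'_*=0$. The sets $P_j=z_j+F$, for $j\in J\cup\{*\}$, are pairwise disjoint and dense in $U$. The same holds for $P'_j=z'_j+F'$ in $U'$.

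An *approximation* is a pair $(D,\sigma)$ such that:

- $D\subseteq\bigcup_jP_j$, and $|D\cap P_j|\le1$ for $j\in J$;
- $\sigma$ is an isomorphism, fixing residues, from $A=E\langle D\rangle$ onto a model $A'\subseteq U'$;
- $\sigma(D\cap P_j)\subseteq P'_j$ for every $j$.

This notion is symmetric in $U$ and $U'$. Call the approximation *good* if $A\le U$ and $A'\le U'$.

*Claim.* A good approximation extends, by adding finitely many elements to $D$, to a good one whose domain contains any given $x\in U$.

Let $p\in P_j\setminus A$, where $j=*$ or $D\cap P_j=\emptyset$. Write $p=f(r)$ as in Lemma 2.3(c), and choose $r'\in U'$ with $\bar r'=\bar r$. The image of $r'+(\mathfrak o\cap U')$ under $\sigma f$ contains an interval of $U'$, so it meets $P'_j$. We may therefore choose $r'$ with $(\sigma f)(r')\in P'_j$. Lemma 2.2 extends $\sigma$ by $r\mapsto r'$. This adds $p$ to $D$, and the result is good by Lemma 2.3(b).

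Now $x\in F\langle z_j:j\in J_0\rangle$ for a finite $J_0\subseteq J$. First add each $z_j$ with $j\in J_0$ and $D\cap P_j=\emptyset$. Then $x\in F\langle D\rangle$, so adding finitely many elements of $F$ puts $x$ in the domain. This proves the claim.

Fix a res-basis $R'$ of $U'$. Call an approximation *closed* if its domain and range are generated over $E$ by subsets of $R$ and $R'$. Closed approximations are good, and unions of chains of them are closed. Apply the claim $\omega$ times, alternating sides, and each time absorb the finitely many elements of $R$ or $R'$ needed to define the new elements. This extends a closed approximation to a closed one with any prescribed element in its domain or range. By Zorn's lemma, there is an approximation with domain $U$ and range $U'$.

The set $D\setminus F$ is independent over $F$, and $U=E\langle D\rangle$. By exchange, $F=E\langle D\cap F\rangle$. Likewise $F'=E\langle\sigma(D)\cap F'\rangle$. Hence $\sigma(F)=F'$. ∎

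## 4. Proof of Theorem A

**Reduction to $F=F^+$.** If $F$ is res-constructible over $E$, so is $F^+$. Conversely, let $B$ be a res-basis of $F^+$ over $E$. Consider the disjoint union $F\sqcup Q\sqcup B$. Assign to each element of $F\sqcup Q$ a finite subset of $B$ defining it over $E$. Assign to each element of $B$ a finite subset of $F\sqcup Q$ defining it over $E$.

For $X$ in a filtration, put $F_X=E\langle X\cap F\rangle$. Then
$$F_X\subseteq F_X\langle X\cap Q\rangle=E\langle X\cap B\rangle\subseteq F^+,$$
and both steps are res-constructible. Thus $F_X\le F$. By Lemma 2.3(d), the successive steps of the chain $(F_X)$ are res-constructible. Hence $F$ is res-constructible over $E$.

We now assume $F=F^+$, so that $\bar F=\bar U$.

**(a)⇔(b).** For (a)⇒(b), apply Proposition 3.1 to $U$ and $F$, each regarded as dense in itself. The converse holds because $E$-isomorphisms preserve the valuation ring.

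**(a)⇒(e).** This is Lemma 2.5(b).

**(a)⇒(c).** Let $B$ be a res-basis of $F$. Assign to $b\in B$ a finite subset of $R$ defining it over $E$. Assign to $r\in R$ a finite subset of $B$ whose residues define $\bar r$ over $\bar E$. For $X$ in a filtration of $B\sqcup R$, the models $E\langle X\cap B\rangle\subseteq E\langle X\cap R\rangle$ have the same residue field. Therefore
$$F\langle X\cap R\rangle=E\langle X\cap R\rangle\langle B\setminus X\rangle$$
is res-constructible over $E$, with residue field $\bar U$. By Lemma 2.5(b), every finite tuple of $U$ has countably generated type over this model. Enumerate $R$ along the filtration, listing each successive difference in order type at most $\omega$. This enumeration witnesses (c).

**(c)⇒(d).** Embed one generator at a time. Each step requires realising only countably many formulas.

**(d)⇒(a).** If a model $A$ omits a complete 1-type over a countable subset of $A$, then by o-minimality that type implies a complete type over $A$. Successively realising such types, in $\omega_1$ rounds, gives an $\aleph_1$-saturated model $W=F\langle w_i:i<\theta\rangle$ in which each $\operatorname{tp}(w_i/F\langle w_j:j<i\rangle)$ is implied by its restriction to a countable set. By (d), after moving $W$ over $F$ we may assume $U\subseteq W$.

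On $F\sqcup R\sqcup\{w_i:i<\theta\}$, assign:

- to $a\in F$, a finite subset of $R$ defining $a$ over $E$;
- to $r\in R$, a finite subset of $F\sqcup\{w_i:i<\theta\}$ defining $r$;
- to $w_i$, a countable subset of $F\sqcup\{w_j:j<i\}$ over which its type implies $\operatorname{tp}(w_i/F\langle w_j:j<i\rangle)$.

For $X$ in a filtration, put $F_X=E\langle X\cap F\rangle$, $U_X=E\langle X\cap R\rangle$ and $W_X=F_X\langle w_i:w_i\in X\rangle$. Then $F_X\subseteq U_X\subseteq W_X$. Induction along the $w_i\in X$ gives $W_X\perp_{F_X}F$, and hence $U_X\perp_{F_X}F$.

Also $U_X\le U$ and $\overline{FU_X}=\bar F$. Lemma 2.4(b) gives $F_X\le F$. By Lemma 2.3(d), the chain $(F_X)$ has res-constructible steps, which proves (a).

**(e)⇒(c) when $\dim(U/F)\le\aleph_1$.** By (e), every countable tuple of $U$ has countably generated type over $F$. So any enumeration of a basis of $U/F$ in order type at most $\omega_1$ witnesses (c). ∎

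**Remark 4.1.** Suppose $v(U)$ is short. Let $A\subseteq U$ be a model with $\bar A=\bar U$, and let $x\in U\setminus A$. Then $\operatorname{tp}(x/A)$ is countably generated, so (c) always holds.

By symmetry it suffices to treat $A^{<x}$. If $v(x-A^{<x})$ has no maximum, a countable cofinal subset of it gives one of $A^{<x}$. Otherwise translate so that the maximum is attained at $0$. Then $v(x)\notin v(A)$. Indeed, if $v(x)\in v(A)$, there are $d\in A$ and $\varepsilon\in\mathfrak o\cap E$ with $|x/d-1|<\varepsilon$, and $d(1-\varepsilon)$ contradicts maximality. By (1), the set $\{v(a):a\in A,\ 0<a<x\}$ therefore has no least element. A countable coinitial subset of it gives, together with $0$, a countable cofinal subset of $A^{<x}$.

## 5. Proof of Theorem B

Choose nonzero $t_i\in U$, $i<\omega_1$, with $v(t_i)$ positive and strictly increasing. Each $t_i$ is defined over $E$ by a finite subset of $R$. Pass to a subsequence whose supports have equal size and form a $\Delta$-system, and then keep one of two uncountable halves. This gives a partition $R=R^0\sqcup R^1$ with
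$$|R^0|\le\aleph_1,\qquad |R^1|=\lambda,\qquad t_i\in E_0:=E\langle R^0\rangle\ \text{ for all }i.$$

### 5.1. Infinitely many types

Fix $n<\omega$. Choose distinct $u_k,s_{k,i}\in R^1$ for $k<n$ and $i<\omega_1$, and let $R^-$ be the rest of $R$. Put
$$y_{k,i}=u_k+t_is_{k,i},\qquad F_n=E\langle R^-,\ y_{k,i}:k<n,\ i<\omega_1\rangle .$$
Call a submodel *standard* if it has the form $A=E\langle X,\ y_{k,i}:k<n,\ i<\delta\rangle$, where $X\subseteq R^-$ is countable, $\delta$ is a countable limit ordinal, and $t_i\in E\langle X\rangle$ for all $i<\delta$. Every countable subset of $F_n$ lies in a standard submodel.

We claim that, for standard $A$, the maximum of $\operatorname{df}(b/A)$ over finite tuples $b$ of $F_n$ is $n$.

Let $u=(u_k)_{k<n}$. The model $A\langle u\rangle=E\langle X,u,s_{k,i}:k<n,\ i<\delta\rangle$ is generated by a subset of $R$, so $A\langle u\rangle\le U$. Its residue field is $\bar A$, because $y_{k,0}$ has residue $\bar u_k$ and $(y_{k,i}-y_{k,i+1})/t_i$ has residue $\bar s_{k,i}$. In particular, $\bar F_n=\bar U$.

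For finite $J\subseteq\delta$, the $n+n|J|$ elements $u_k,y_{k,i}$ with $i\in J$ generate an extension of $E\langle X\rangle$ of dimension $n+n|J|$. So $u$ is independent over $A$, and $\operatorname{df}(u/A)=n$. For every finite tuple $b$ of $U$ we obtain
$$\operatorname{df}(b/A)\le\operatorname{df}(ub/A)=n.$$

Conversely, Lemma 2.2 gives an embedding of $A\langle u\rangle$ over $E\langle X\rangle$ with
$$u_k\mapsto y_{k,\delta},\qquad s_{k,i}\mapsto s_{k,i}-(t_\delta/t_i)s_{k,\delta}\quad(i<\delta).$$
It fixes every $y_{k,i}$ with $i<\delta$, and hence fixes $A$. So $(y_{k,\delta})_{k<n}$ realises $\operatorname{tp}(u/A)$ and has defect $n$. This proves the claim.

Given an $E$-isomorphism $F_n\to F_m$, enlarge $(X,\delta)$ alternately on the two sides $\omega$ times. This produces standard submodels that correspond under the isomorphism. The claim then gives $n=m$, which proves part 1.

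### 5.2. An obstruction

**Lemma 5.1.** *Let $A\supseteq E_0$, let $u,s_i$ $(i<\omega_1)$ be res-independent over $A$, and put $y_i=u+t_is_i$. If a model $K\subseteq A\langle y_i:i<\omega_1\rangle$ contains all $y_i$, then $\operatorname{tp}(u/K)$ is not countably generated.*

*Proof.* Suppose $a\in K$ satisfies $v(u-a)>v(t_i)$ for all $i$. Choose a finite $J$ with $a\in A\langle y_i:i\in J\rangle$. The residue field of this model contains $\bar a=\bar u$ and $\overline{(y_i-a)/t_i}=\bar s_i$ for $i\in J$. This contradicts (V2).

So there is no such $a$, and in particular $u\notin K$. Given countably many $a_n\in K$, choose $i$ with $v(t_i)>v(u-a_n)$ for all $n$. Then $y_i$ and $u$ lie on the same side of each $a_n$. Hence $K$ realises every countable part of $\operatorname{tp}(u/K)$, but not the whole type. ∎

### 5.3. The models $F_S$

Fix witnesses $(e_\alpha)$, $S^*$, $(\eta_\delta)$ for $(\mathrm A_\kappa)$. For $S\subseteq S^*$, let $\mathcal T_S$ be the tree of all initial segments of the sets $\eta_\delta$, $\delta\in S$, ordered by end extension. Write $h(\nu)$ for the order type of a node $\nu$, and $\eta|i$ for the initial segment of $\eta$ of order type $i$. The nodes $\eta_\delta$ are the *tops*. A *full branch* is a top together with its predecessors. Distinct full branches have countable intersection.

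Choose distinct elements $u_\mu$ (for nodes $\mu$) and $s_{\nu\mu}$ (for nodes $\nu<\mu$) in $R^1$. For $\nu<\mu$, put $s_{\mu\nu}=-s_{\nu\mu}$ and $t_{\nu\mu}=t_{\mu\nu}=t_{h(\nu)}$. For distinct comparable nodes define
$$a_{\nu\mu}=u_\mu-u_\nu+t_{\nu\mu}s_{\nu\mu}=-a_{\mu\nu}.$$
Three distinct, pairwise comparable nodes satisfy
$$\frac{a_{\nu\mu}-a_{\nu\xi}-a_{\xi\mu}}{t_{\nu\mu}}=s_{\nu\mu}-\frac{t_{\nu\xi}}{t_{\nu\mu}}s_{\nu\xi}-\frac{t_{\xi\mu}}{t_{\nu\mu}}s_{\xi\mu}.\tag{3}$$
For $Y\subseteq\mathcal T_S$, put $G_Y=E_0\langle a_{\nu\mu}:\nu<\mu\text{ in }Y\rangle$. Call $Y$ *closed* if it is downward closed and contains every top whose predecessors all lie in $Y$.

**Lemma 5.2.** *If $Y$ is closed and $Z$ is the union of $Y$ with at most $\aleph_1$ full branches, then $G_Z$ is res-constructible over $G_Y$.*

*Proof.* First let $Y'$ be any set of nodes and let $\mu\notin Y'$. Suppose that the nodes of $Y'$ comparable with $\mu$ form a countable chain $N$. We show that $G_{Y'\cup\{\mu\}}$ is res-constructible over $G_{Y'}$. By Lemma 2.3, it suffices to treat $G_{Y'}\langle a_{\nu\mu}:\nu\in N_0\rangle$ for finite nonempty $N_0\subseteq N$.

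Let $\xi=\max N_0$ and $b_\xi=a_{\xi\mu}$. For $\nu\in N_0\setminus\{\xi\}$, let $b_\nu$ be the element (3). Both coefficients on the right of (3) lie in $O\cap E_0$. The $b_\nu$ generate the same model over $G_{Y'}$ as the $a_{\nu\mu}$.

Let $k$ be generated over $\bar E$ by the residues of all elements of $R$ other than $u_\mu$ and the $\pm s_{\nu\mu}$ with $\nu\in N_0\setminus\{\xi\}$. Then $\bar G_{Y'}\subseteq k$, $\bar b_\xi\in\bar u_\mu+k$, and $\bar b_\nu\in\bar s_{\nu\mu}+k$ for $\nu\ne\xi$. So the $b_\nu$ are res-independent over $G_{Y'}$, as required.

Now list the given full branches not contained in $Y$ in order type at most $\omega_1$. The union of $Y$ with the earlier branches is downward closed, and it meets the next branch in a countable set. Add the top of that branch first, and then its remaining nodes in increasing order. At each step, the earlier nodes comparable with the new node form a countable chain. The first part of the proof therefore applies at every step. ∎

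Put $G=G_{\mathcal T_S}$. If $\nu<\xi<\eta$ and $\eta$ is a top, then $\bar G$ contains $\bar u_\eta-\bar u_\nu$. By (3), it also contains $\bar s_{\nu\eta}-\bar s_{\nu\xi}$. So we can choose $Q\subseteq R$ lifting a basis of $\bar U$ over $\bar G$, such that $Q$ contains no $u_\eta$ or $s_{\nu\eta}$ with $\eta$ a top. Define
$$F_S=G\langle Q\rangle .$$
Then $\bar F_S=\bar U$, and $F_\emptyset=U$.

**Lemma 5.3.** *If $S\setminus S'$ is stationary, then $F_S\not\cong F_{S'}$ over $E$.*

*Proof.* Write $F=F_S$ and $F'=F_{S'}$, and use primes for the data defining $F'$. Suppose $\sigma:F\to F'$ is an $E$-isomorphism. For a large regular $\chi$, choose $M\prec H(\chi)$ containing $\sigma$ and all the data as elements, with $M\cap\kappa=\delta\in S\setminus S'$. Then $\omega_1\subseteq M$ and $R^0\subseteq M$. The top $\eta=\eta_\delta$ is not in $M$, but by $(\mathrm A_\kappa)$ every $\eta|i$ with $i<\omega_1$ is.

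For a model $A\in M$, put $A^M=E\langle A\cap M\rangle$. By elementarity,
$$U^M=E\langle R\cap M\rangle,\qquad \overline{F^M}=\overline{U^M},\qquad \sigma(F^M)=F'^M=G'_Y\langle Q'\cap M\rangle,$$
where $Y=\mathcal T_{S'}\cap M$.

The set $Y$ is closed. It is downward closed because $\omega_1\subseteq M$. If all predecessors of $\eta_\gamma$ lie in $M$, where $\gamma\in S'$, then $\gamma\le\delta$. Since $\delta\notin S'$, we get $\gamma<\delta$, so $\eta_\gamma\in M$.

The elements $\sigma(a_{\eta|i,\eta})$, $i<\omega_1$, lie in $G'_Z\langle Q'\rangle$ for some $Z$ as in Lemma 5.2. A res-basis of $G'_Z$ over $G'_Y$, together with $Q'\setminus M$, is a res-basis of this model over $F'^M$. Enlarge it inside $F'$ to a lift of a basis of $\bar F'$ over $\overline{F'^M}$, and pull back by $\sigma$. We obtain a model $H\subseteq F$ that is res-constructible over $F^M$, has residue field $\bar U$, and contains every $a_{\eta|i,\eta}$.

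Since $\overline{F^M}=\overline{U^M}$, the model $K=HU^M$ is res-constructible over $U^M$, and hence over $E$. By Lemma 2.5(b), $\operatorname{tp}(u_\eta/K)$ is countably generated.

However, $K$ contains
$$y_i:=a_{\eta|i,\eta}+u_{\eta|i}=u_\eta+t_is_{\eta|i,\eta}\qquad(i<\omega_1).$$
Let $A$ be generated over $E$ by all elements of $R$ other than $u_\eta$ and the $s_{\eta|i,\eta}$. Then $A$ contains $E_0$, $U^M$, $Q$ and every $a_{\nu\mu}$ not involving $\eta$. So $K\subseteq A\langle y_i:i<\omega_1\rangle$, which contradicts Lemma 5.1. ∎

By Solovay's theorem, $S^*$ splits into $\kappa$ disjoint stationary sets. By Lemma 5.3, the unions of these sets give $2^\kappa$ pairwise non-isomorphic models $F_S$.

Finally, let $S$ be stationary. Then $F_S\not\cong F_\emptyset=U$, so $F_S$ fails (a). To verify (e), let $x$ be a finite tuple of $U$. Closing off $\omega$ times, using (V2) and $\bar F_S=\bar U$, gives a countable union $Y$ of full branches such that $A=G_Y\langle Q\rangle$ satisfies $\overline{A\langle x\rangle}=\bar A$.

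Both $\emptyset$ and $Y$ are closed. So Lemma 5.2 shows that $A$ is res-constructible over $E$ and that $A\le F_S$. By Lemma 2.5(b), $\operatorname{tp}(x/A)$ is countably generated. By Lemma 2.4(a), it implies $\operatorname{tp}(x/F_S)$. This completes the proof of Theorem B. ∎

## 6. Proof of Theorem C

Let $T=\mathrm{RCF}$. Order $\Gamma=\bigoplus_{i<\omega_1}\mathbb Q\gamma_i$ so that $0<n\gamma_i<\gamma_j$ whenever $i<j$ and $n\ge1$. Bounded subsets of $\Gamma$ are countable. In the Hahn field $\mathbb R((t^\Gamma))$, put $t_i=t^{\gamma_i}$. Let $E$ be the real closure of $\mathbb Q(t_i:i<\omega_1)$, with its natural valuation.

Let $\lambda\ge\aleph_1$. Then $|U|=\lambda$, and $v(U)=\Gamma$ by Abhyankar's inequality. Thus $I(U/E)\le2^\lambda$, and Theorem B gives all the required lower bounds. It remains to prove the two upper bounds $\aleph_0$.

Place the completion $\hat U$ of $U$ inside $\mathfrak C$. The closure in $\hat U$ of a model $A\subseteq U$ is the completion of $A$. It is real closed, has residue field $\bar A$, and consists of limits of $\omega_1$-sequences from $A$.

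Finite-dimensional Hausdorff topological vector spaces over a complete, nontrivially valued field carry the product topology [Bo]. We use this in the following form.

> **(N)** In a Hausdorff topological vector space over such a field, if $y_0,\dots,y_n$ are linearly independent and $\sum_kc_{ik}y_k\to0$, then $c_{ik}\to0$ for every $k$.

### 6.1. Completeness and dimension $\aleph_1$

**Lemma 6.1.** *Let $A\subseteq A'\subseteq U$ be models.*

- (a) *$E$ is complete.*
- (b) *If $A$ is complete and $\dim(A'/A)\le\aleph_0$, then $A'$ is complete.*
- (c) *If $A$ is res-constructible over $E$, then $A$ is complete. In particular, $U$ is complete.*
- (d) *If $A$ is complete, $\bar A=\bar A'$ and $\dim(A'/A)\le\aleph_1$, then $A'$ is cut-constructible over $A$.*

*Proof.* (a) Let $E_\alpha$ be the real closure of $\mathbb Q(t_i:i<\alpha)$. It is countable, and its value group $\Gamma_\alpha$ is convex in $\Gamma$. The $\gamma_i$ with $i\ge\alpha$ are independent modulo $\Gamma_\alpha$. So, by Abhyankar's inequality, $E_\alpha$ maps onto the residue field of the coarsening of $v|_E$ by $\Gamma_\alpha$.

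Let $x$ lie in the closure of $E$; after scaling, assume $v(x)\ge0$. For each limit $\alpha<\omega_1$ there is then $x_\alpha\in E_\alpha=\bigcup_{\beta<\alpha}E_\beta$ with $v(x-x_\alpha)>\Gamma_\alpha$. By Fodor's lemma, $x_\alpha$ is constant on an unbounded set. That constant equals $x$.

(b) Let $Z$ be a transcendence basis of $A'/A$, and let $x=\lim_{i<\omega_1}x_i$ with $x_i\in A'$. Choose $P_i\in A[Z,X]$ with $P_i(Z,x_i)=0$, with all coefficients in $O$, and with one coefficient equal to $1$. On a cofinal subsequence, the $P_i$ involve the same finite set of monomials. Then $P_i(Z,x)\to0$. By (N), these monomials in $Z,x$ are linearly dependent over $A$. So $x$ is algebraic over $A'$, and $x\in A'$.

(c) Suppose $x\notin A$ lies in the closure of $A$. Lemma 2.5(a) gives a model $A_0\subseteq A$ of countable dimension over $E$ with $\operatorname{tp}(x/A_0)\vdash\operatorname{tp}(x/A)$. Thus $A_0^{<x}$ is cofinal in $A^{<x}$, so $x$ lies in the closure of $A_0$. This contradicts (a) and (b).

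(d) Enumerate a basis in order type at most $\omega_1$. By (b), it suffices to show that each $x\in A'\setminus A$ has countably generated type over $A$. The set $v(x-A)$ is bounded above because $A$ is complete. It has no maximum because $A'/A$ is immediate. Choose $a_n\in A$, $n<\omega$, with $v(x-a_n)$ cofinal in it. Choose $c_n\in A$ with $c_n>|x-a_n|$ and $v(c_n)=v(x-a_n)$. No element of $A$ satisfies all the formulas $|y-a_n|<c_n$, so they generate $\operatorname{tp}(x/A)$. ∎

For $\lambda\le\aleph_2$, it now suffices to prove:

> $(\ast)$ Every complete model $F\subseteq U$ with $\bar F=\bar U$ is res-constructible over $E$.

Indeed, any $F$ with $\bar F=\bar U$ is dense in its closure. By $(\ast)$ and Theorem A, that closure is isomorphic to $U$ over $E$. By Theorem D, the isomorphism type of $F$ is then determined by the transcendence degree of its completion over $F$. There are only countably many cardinals $\le\aleph_2$.

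For $\lambda\le\aleph_1$, statement $(\ast)$ follows from Lemma 6.1(d) and Theorem A.

### 6.2. Dimension $\aleph_2$

Assume that $\lambda=\aleph_2$, that $(\mathrm A_{\aleph_2})$ fails, and that there is no weak Kurepa tree. Let $F$ be as in $(\ast)$. We will find a continuous chain of complete models from $F$ to $U$ with steps of dimension at most $\aleph_1$.

Call $M\prec H(\chi)$ *suitable* if $|M|=\aleph_1$, $\omega_1\subseteq M$, and $M$ contains the valued fields $E,F,U$, the set $R$ and the sequence $(t_i)$ as elements. Then $E\subseteq M$ and $U\cap M=E\langle R\cap M\rangle$.

**Step 1: differentials.** Let $\partial_r$, $r\in R$, be the partial derivatives of $U$ over $E$ with respect to $R$. Put
$$\Omega=\bigoplus_{r\in R}U\,dr,\qquad \Omega^\circ=\bigoplus_{r\in R}O_U\,dr,\qquad dx=\sum_r(\partial_rx)\,dr .$$
Give $\Omega$ the vector space topology with basic neighbourhoods $t_i\Omega^\circ$ of $0$. Since the characteristic is zero, every model $A\subseteq U$ satisfies
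$$A=\{x\in U:dx\in\operatorname{span}_U dA\}.\tag{4}$$

We claim that $\partial_rO_U\subseteq O_U$. Write $x\in O_U$ as $f(r)$, with $f$ definable over $A=E\langle R\setminus\{r\}\rangle$. Then $\partial_rx=f'(r)$. All elements of $r+\mathfrak o$ realise $\operatorname{tp}(r/A)$. So, by (1) and compactness, this type has realisations $r_1,r_2\in\mathfrak C$ with $r_1-r_2\notin\mathfrak o$. Both $f(r_1)$ and $f(r_2)$ lie in $O$. The mean value theorem gives a realisation $r_3$ with $f'(r_3)\in O$. Hence $f'(r)\in O$.

Since $d$ is $E$-linear, it follows that $d$ is continuous. It also follows that $\partial_r$ preserves $\mathfrak o\cap U$ and induces $\partial/\partial\bar r$ on $\bar U$. So if $B\subseteq U$ is res-independent over $E$, the reductions of the $db$, $b\in B$, are linearly independent over $\bar U$. This gives
$$\sum_{b\in B}c_b\,db\in t_i\Omega^\circ\iff c_b\in t_iO_U\ \text{ for all }b.\tag{5}$$

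We now show that $N=\operatorname{span}_UdF$ is closed. Let $\theta_i\to\theta$ with $\theta_i\in N$, and choose a suitable $M$ containing this sequence. By Lemma 6.1(c), $U\cap M$ is complete, and hence so is $F\cap M$. These two models have the same residue field. By the case $\lambda\le\aleph_1$ of $(\ast)$, the model $F\cap M$ has a res-basis $B$ over $E$.

Each $\theta_i$ lies in $\operatorname{span}_UdB$. On a cofinal subsequence, each has at most $n$ nonzero coordinates in this basis, for a fixed $n$. By (5) and the completeness of $U$, the coordinates converge uniformly. At most $n$ of their limits are nonzero, so $\theta\in N$.

**Step 2: smallest modules.** For suitable $M$, put $\Omega_M=\bigoplus_{r\in R\cap M}U\,dr$. A *module* means an $O_U$-submodule of $\Omega$.

*Claim.* If $\theta\in\Omega_M$ has at most $n$ nonzero coordinates, then among the modules $P\in M$ containing $\theta$ there is a smallest one, $\Lambda(\theta)$. It has at most $n$ generators.

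Put $K=U\cap M$. Call a tuple in $O$ *orthonormal* if its residues are linearly independent over $\bar K$. We first show that every finite-dimensional $K$-subspace of $U$ has an orthonormal basis.

Let $K^*$ be a maximal immediate extension of $K$. It is real closed, so we may embed it in $\mathfrak C$ over $K$. Its valuation ring is $O\cap K^*$, since its value group is that of $E$. By Lemma 2.4(a), $U\perp_KK^*$. Also $UK^*=K^*\langle R\setminus M\rangle$ has residue field $\bar U$ and value group $\Gamma$.

Let $y$ be a finite $K$-linearly independent tuple of $U$. By (2), it is linearly independent over $K^*$. Over a maximal valued field, every finite-dimensional subspace of a valued field extension has a basis $c$ with $v(\sum a_kc_k)=\min_kv(a_kc_k)$ for all scalars $a_k$ ([Ba]; see also [HHM, Proposition 12.1]). After rescaling, we obtain a square matrix $\alpha$ over $K^*$ such that $\alpha y$ is orthonormal. Choose a tuple $z$ of $U$ and $\varepsilon\in\mathfrak o\cap E$ with $|\alpha y-z|<\varepsilon$ coordinatewise. By (2), the same inequality holds for a matrix $\alpha'$ over $K$. Then $\alpha'y$ is the required basis.

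By extending bases in the residue field, we can therefore extend any orthonormal tuple in such a subspace to an orthonormal basis of it.

Now write $\theta=\sum_kc_k\theta^k$, where $(c_k)$ is an orthonormal basis of the $K$-span of the coordinates of $\theta$, and each $\theta^k$ lies in $\Omega\cap M$. Put $\Lambda(\theta)=\sum_kO_U\theta^k$. This module belongs to $M$ and contains $\theta$.

Suppose $\theta\in P\in M$, and let $J\in M$ be the finite support of $\theta$. Since $|\Gamma|=\aleph_1$, induction on $|J|$ shows that every $O_U$-submodule of $U^J$ has at most $\aleph_1$ generators. So $P\cap U^J$ is generated by elements of $M$, and $\theta=\sum_lg_lp_l$ with $g_l\in O_U$ and $p_l\in P\cap K^J$.

Extend $(c_k)$ to an orthonormal basis of a space containing the $g_l$. Then $g_l=\sum_kg_{lk}c_k$ with $g_{lk}\in O\cap K$. Comparing coefficients gives $\theta^k=\sum_lg_{lk}p_l\in P$. This proves the claim.

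**Step 3: a tree of modules.** Put $N_i=N+t_i\Omega^\circ$. Let $\mathcal P$ consist of the pairs $(i,\Lambda+N_i)$, where $i<\omega_1$ and $\Lambda$ is a finitely generated module. Set $(i,P)<_{\mathcal P}(j,P')$ if $i<j$ and $P=P'+N_i$. This is a tree of height $\omega_1$ and size at most $\aleph_2$. Identify its nodes with ordinals below $\omega_2$.

Enumerate the sets $\{\nu<\xi:\nu<_{\mathcal P}\mu\}$, for $\xi<\omega_2$ and $\mu\in\mathcal P$, as $(e_\alpha)_{\alpha<\omega_2}$. Take a continuous chain $(M_\alpha)_{\alpha<\omega_2}$ of suitable models containing these data, with $\alpha\subseteq M_\alpha$. Since $(\mathrm A_{\aleph_2})$ fails, there is a club $C\subseteq\omega_2$ such that each $\delta\in C$ satisfies:

- $M_\delta\cap\omega_2=\delta$;
- no cofinal subset of $\delta$ of order type $\omega_1$ has all its proper initial segments in $\{e_\alpha:\alpha<\delta\}$.

We claim that, for $\delta\in C$, every cofinal branch $b\subseteq M_\delta$ of $\mathcal P$ is an element of $M_\delta$.

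Suppose $b\cap\xi$ is countable for all $\xi<\delta$. Then $b$ is cofinal in $\delta$ and has order type $\omega_1$. Moreover $b\cap\xi=\{\nu<\xi:\nu<_{\mathcal P}\mu\}$ for a sufficiently high node $\mu\in b$. This set belongs to $M_\delta$, so it equals some $e_\alpha$ with $\alpha<\delta$. This contradicts $\delta\in C$.

So $b\cap\xi$ is uncountable for some $\xi<\delta$. Then $b$ is a cofinal branch of the downward closure of $\mathcal P\cap\xi$. That tree belongs to $M_\delta$ and has size $\aleph_1$. It has at most $\aleph_1$ cofinal branches, so all of them belong to $M_\delta$.

**Step 4: closedness.** Let $M=M_\delta$ with $\delta\in C$. We show that $N+\Omega_M$ is closed.

Let $\theta$ lie in its closure, and choose $\theta_i\in\Omega_M$ with $\theta-\theta_i\in N_i$. Replacing each $\theta_i$ by a later term, we may assume that all have at most $n$ nonzero coordinates, for a fixed $n$. By Step 2,
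$$P_i=\Lambda(\theta_i)+N_i$$
is the smallest module in $M$ containing $N_i$ and $\theta$. Consequently $P_i=P_j+N_i$ for $i<j$. By Step 3, the sequence $(P_i)$ belongs to $M$. Hence $P=\bigcap_iP_i$ belongs to $M$, and it contains $\theta$.

Let $y_0,\dots,y_n\in P$. Since $\Lambda(\theta_i)$ has at most $n$ generators, for each $i$ there are $c_{i0},\dots,c_{in}\in O_U$, one of them equal to $1$, with $\sum_kc_{ik}y_k\in N_i$. By Step 1, $\Omega/N$ is Hausdorff. So (N) shows that the $y_k$ are linearly dependent modulo $N$.

Therefore $P\subseteq N+\sum_{r\in J}U\,dr$ for some finite $J\subseteq R$. By elementarity we can take $J\subseteq M$. Thus $\theta\in N+\Omega_M$.

**Conclusion.** By (4) and the continuity of $d$, each model $F\langle R\cap M_\delta\rangle$ with $\delta\in C$ is closed in $U$, and hence complete. Preceded by $F$, these models form a continuous chain with union $U$ and steps of dimension at most $\aleph_1$. By Lemma 6.1(d), $U$ is cut-constructible over $F$. Theorem A gives $(\ast)$, and Theorem C follows. ∎

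## References

- [Ba] W. Baur, *On the elementary theory of pairs of real closed fields. II*, J. Symbolic Logic 47 (1982), 669–679.
- [Bo] N. Bourbaki, *Commutative Algebra*, Chapter VI, §5, no. 2.
- [CK] S. Cox and J. Krueger, *Indestructible guessing models and the continuum*, Fund. Math. 239 (2017); arXiv:1510.05297.
- [DL] L. van den Dries and A. H. Lewenberg, *$T$-convexity and tame extensions*, J. Symbolic Logic 60 (1995), 74–102.
- [EM] P. C. Eklof and A. H. Mekler, *Almost Free Modules*, revised edition, North-Holland, 2002.
- [FM] P. Freni and A. Matthews, *Residually constructible extensions*, arXiv:2501.10033.
- [HHM] D. Haskell, E. Hrushovski and D. Macpherson, *Stable Domination and Independence in Algebraically Closed Valued Fields*, Cambridge University Press, 2008.
- [Hi] P. Hill, *Isotype subgroups of totally projective groups*, in Abelian Group Theory, Lecture Notes in Math. 874, Springer, 1981, 305–321.
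- [MV] R. Mohammadpour and B. Veličković, *Guessing models and the approachability ideal*, J. Math. Log. 21 (2021); arXiv:1802.10125.
- [Sh] S. Shelah, *Advances in cardinal arithmetic*, in Finite and Infinite Combinatorics in Sets and Logic, Kluwer, 1993, 355–383.
- [Tr] M. Tressl, *Pseudo completions and completions in stages of o-minimal structures*, Arch. Math. Logic 45 (2006), 983–1009.
- [Wa] R. B. Warfield, Jr., *A classification theorem for abelian $p$-groups*, Trans. Amer. Math. Soc. 210 (1975), 149–168.
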